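\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Yang-Mills fields from single-valued nondifferentiable scale transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In scale relativity, non-Abelian gauge fields describe the transformation of internal scale variables under a displacement in space-time. So far the parameters of this transformation have been assumed to be nonintegrable, which amounts to postulating the potentials. We show that nondifferentiability can replace this assumption. For every compact semisimple group, every smooth gauge field with bounded potential and field strength is generated by one single-valued continuous function $\theta(x)$: the ordered product of the transformations $\exp(\Delta\theta)$ along any Lipschitz path equals the Yang-Mills phase factor, up to a gauge transformation. We also find the exact amount of irregularity that is needed in four dimensions. The mean cubic increment of $\theta$ over a distance $r$ can be made $O(r^{\sigma})$ for every $\sigma<2$, whereas it cannot be $o(r^2)$ near any point where the field strength is generic. Among H\"older functions of exponent at least $1/2$, the optimal exponent of the moment of order $p$ is $(p+1)/2$ for $1\le p\le3$. The coupled Dirac equation and the Yang-Mills equations are recovered in terms of $\theta$ alone. Abelian fields are obtained only by embedding their group in a larger non-Abelian one.
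\end{abstract}

\section{Introduction}

A gauge potential is usually taken as a primary object. The theory of scale relativity seeks to derive it from the geometry of a continuous but nondifferentiable space-time, in which physical quantities depend on scale variables $\eta$. Nottale, C\'el\'erier and Lehner \cite{NCL} identified gauge transformations with linear transformations of these variables. They wrote the transformation that accompanies a displacement as $\delta\theta=W_\mu dx^\mu$, and deduced from this law the covariant derivative and the transformation rules of Yang-Mills theory.

One ingredient of that derivation is an assumption. The $W_\mu$ are introduced as arbitrary fields which are not gradients, so that there is no function $\theta(x)$ of which $\delta\theta$ is the increment. This is already the definition of a connection. Nondifferentiability motivates the assumption, but it is not used in the calculation. The later review \cite{N08} and the treatment of the Abelian Dirac equation \cite{CN10} keep the same starting point.

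In the present paper we remove this assumption. We require the parameters $\theta$ to be true functions of position, and we ask which gauge fields they produce. If $\theta$ is continuously differentiable, no generic four-dimensional field is obtained. If it is allowed to be nondifferentiable, all fields of all compact semisimple groups are obtained. We determine the threshold between the two regimes, which is the exponent $2/3$ for increments measured in the cubic mean.

Mathematically, we solve a system of Pfaff equations in a class of rough functions. Such problems go back to Gromov \cite{Gro}. Wenger and Young \cite{WY} constructed maps into the first Heisenberg group with any H\"older exponent below $2/3$, a value which is optimal by work of Gromov and of Z\"ust \cite{Zust}. For general Carnot groups their extension theorem concerns two-dimensional domains. Schikorra \cite{Sch} recently used Nash corrugations to solve a single Pfaff equation in any dimension, with exponents somewhat above $1/2$ which do not meet his obstructions. Our problem has $\dim G$ coupled equations, in which the space-time point must be left unchanged, and we obtain matching bounds in four dimensions. We borrow from \cite{WY} the idea of refining cell by cell while collapsing the complement of a small set. The concentration of the fluctuations on ever smaller sets is that of the $\beta$-model of turbulence \cite{FSN}, and the proof of the obstruction uses smoothing estimates of the type introduced for Onsager's problem in \cite{CET}. The universal connections of Narasimhan and Ramanan \cite{NR} give a different, smooth representation of gauge fields, by projection from a larger internal space. To our knowledge, neither the representation by a gradient nor its threshold has been obtained before.

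We proceed in the following order. Section~\ref{s.sum} recalls the scale-relativistic description and defines the transport by a scale function. Section~\ref{s.main} states and proves the existence theorem and its converse. Section~\ref{s.ym} recovers the equations of Yang-Mills theory and discusses the gauge group. We conclude in Sec.~\ref{s.c}.

\section{Scale transformations and gauge fields: summary}
\label{s.sum}

\subsection{The scale-covariant derivative}

In Ref.~\cite{NCL}, the scale variables $\eta=(\eta_1,\dots,\eta_N)$ vary in a displacement according to
\begin{equation}
d\eta=D\eta-\delta\theta\,\eta,\qquad \delta\theta=W_\mu\,dx^\mu ,
\label{e.ncl}
\end{equation}
where $D\eta$ is the inertial part of the variation. The charges are the quantities conjugate to the transformations of the $\eta$'s. On a multiplet belonging to a unitary representation $R$, the covariant derivative is $\partial_\mu+R(W_\mu)$. Here and below, the coupling constant and the factor $i$ are absorbed in the potential.

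In view of unitarity, we take for the group of scale transformations a compact connected group $G\subset{\rm SO}(N)$, with Lie algebra $\g$. Matrices are measured in the operator norm. We work on $\R^n$, $n\geq2$, and we use an auxiliary Euclidean norm on it. The signature of space-time plays no role before Sec.~\ref{s.ym}.

Let $A$ be a smooth $\g$-valued potential, and let $F=dA+A\wedge A$. The phase factor $U(\gamma)$ of a Lipschitz path $\gamma:[0,1]\to\R^n$ is the final value of the solution of $\dot U=U A(\dot\gamma)$, $U(0)=1$. We write $U(x,x')$ when $\gamma$ is the segment from $x$ to $x'$.

\subsection{Transport by a scale function}

We now demand that $\delta\theta$ in Eq.~(\ref{e.ncl}) be the increment of a continuous function $\theta:\R^n\to\g$, which we call a \emph{scale function}. For $D\eta=0$, a small step multiplies $\eta$ by $e^{-\Delta\theta}$. The matrix that brings $\eta$ back from the end of a path to its origin is therefore
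\begin{equation}
T_\theta(\gamma)=\lim\; e^{\theta(x_1)-\theta(x_0)}\,e^{\theta(x_2)-\theta(x_1)}\cdots e^{\theta(x_k)-\theta(x_{k-1})},
\label{e.T}
\end{equation}
where $x_j=\gamma(t_j)$ and the mesh of the subdivision $0=t_0<\dots<t_k=1$ tends to zero. No derivative of $\theta$ enters this expression. It is a product integral in the sense of Young \cite{Young}; holonomies of rough potentials are defined in the same way in \cite{CCHS}.

\begin{definition}
The scale function $\theta$ \emph{generates} $A$ on an open set $\Omega$ if there is a continuous map $g:\Omega\to G$ such that, for every Lipschitz path $\gamma$ in $\Omega$, the limit (\ref{e.T}) exists and
\begin{equation}
T_\theta(\gamma)=g(\gamma(0))^{-1}\,U(\gamma)\,g(\gamma(1)).
\label{e.gen}
\end{equation}
\end{definition}

All Wilson loops of $\theta$ and of $A$ then coincide. Note that a gradient $d\theta$ is not a pure gauge $g^{-1}dg$. For a smooth $\theta$, its field strength is $d\theta\wedge d\theta$, with components $[\partial_\mu\theta,\partial_\nu\theta]$.

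We measure the irregularity of $\theta$ by its structure functions on compact sets $V$,
\begin{equation}
S_p(z;V)=\int_V|\theta(x+z)-\theta(x)|^p\,dx .
\end{equation}
They are $O(|z|^p)$ for a function of class $C^1$. A bound $S_p=O(|z|^{ps})$ with $0<s<1$ means that $\theta$ belongs locally to the Besov space $B^s_{p,\infty}$.

\section{Gauge fields generated by scale functions}
\label{s.main}

\subsection{Existence and threshold}

\begin{theorem}
\label{t.ex}
Let $\g$ be semisimple, and let $A$ be a smooth potential on $\R^n$ such that $A$ and $F$ are bounded. Let
\begin{equation}
\frac12<\alpha<\frac{n}{2n-1},\qquad 0<\zeta<n-(2n-2)\alpha .
\label{e.range}
\end{equation}
Then there is a scale function $\theta$ which generates $A$ on $\R^n$ and satisfies
\begin{equation}
|\theta(x+z)-\theta(x)|\le C|z|^\alpha,\qquad S_1(z;Q)\le C|z|^\zeta
\label{e.bounds}
\end{equation}
for all $x$, all $|z|\le1$ and all unit cubes $Q$. It can be chosen uniformly as close as we wish to any given smooth $\theta_{\rm cl}:\R^n\to\g$ with bounded gradient.
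\end{theorem}

By means of a cutoff, the theorem applies to any smooth potential on any bounded region. The last assertion shows that the classical part $\theta_{\rm cl}$ of the scale function is arbitrary. The field is encoded in fluctuations of arbitrarily small amplitude.

In four dimensions, one-forms and three-forms have the same number of components. We say that $F$ is \emph{nondegenerate} at $x$ if the linear map
\begin{equation}
B\longmapsto [B\wedge F(x)]=B\wedge F(x)-F(x)\wedge B
\label{e.L}
\end{equation}
from $\g$-valued one-forms to $\g$-valued three-forms is invertible. This condition is known from the problem of recovering a potential from its field strength \cite{RC,MS}. It is generic for every semisimple $\g$ (Sec.~\ref{s.generic}).

\begin{theorem}
\label{t.rig}
Let $n=4$, and let $\theta$ generate a smooth potential $A$ on $\Omega$. If $S_3(z;V)=o(|z|^2)$ as $z\to0$ for every compact $V\subset\Omega$, then $F$ is degenerate at every point of $\Omega$.
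\end{theorem}

The two theorems meet, as follows. The bounds on $S_p$ are understood on every compact set.

\begin{corollary}
\label{c.sharp}
Let $n=4$, let $A$ be as in Theorem~\ref{t.ex}, and let $F$ be nondegenerate at one point at least.
\begin{itemize}
\item[(a)] Among all scale functions that generate $A$, the supremum of the exponents $\sigma$ such that $S_3=O(|z|^\sigma)$ is $2$.
\item[(b)] Among those that are H\"older continuous with exponent $1/2$, the supremum of the exponents $\sigma$ such that $S_p=O(|z|^\sigma)$ is $(p+1)/2$, for each $p\in[1,3]$.
\item[(c)] Any scale function that generates $A$ and obeys bounds of the form (\ref{e.bounds}) has $\zeta+2\alpha\le2$.
\end{itemize}
\end{corollary}

\begin{proof}
The bounds (\ref{e.bounds}) give $S_p=O(|z|^{\zeta+(p-1)\alpha})$ for $p\ge1$. The range (\ref{e.range}) contains pairs $(\alpha,\zeta)$ arbitrarily close to $(1/2,1)$, so the exponent $(p+1)/2$ is approached. Conversely, $S_3\le C|z|^{(3-p)\alpha}S_p$ for a function of H\"older exponent $\alpha$ and $p\le3$. Theorem~\ref{t.rig} then gives the three upper bounds.
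\end{proof}

\subsection{Geometry of scale frames}

Until the end of Sec.~\ref{s.constr}, we choose the unit of length so that $|A|\le1$ and $|F|\le1$. The symbols $\lesssim$ and $O(\cdot)$ hide constants that depend only on $n$ and $G$.

We use three standard facts. The first two express the variation of a phase factor as an integral of the field strength over the surface swept by the path:
\begin{gather}
|U(x,x')U(x',x'')-U(x,x'')|\le\tfrac12|x'-x|\,|x''-x'|,
\label{e.tri}\\
U^{-1}dU=A(x')dx'-U^{-1}A(x)dx\,U+O\big(|x'-x|(|dx|+|dx'|)\big),
\label{e.var}
\end{gather}
where $U=U(x,x')$. The third is Trotter's bound for antisymmetric matrices,
\begin{equation}
|e^Xe^Y-e^{X+Y}|\le\tfrac12|[X,Y]|\le|X|\,|Y| .
\label{e.trot}
\end{equation}

A \emph{frame} above $x$ is a triple $P=(x,g,\theta)\in\R^n\times G\times\g$. On the space of frames we define the one-forms
\begin{equation}
\sigma=g^{-1}Ag+g^{-1}dg,\qquad \omega=\sigma-d\theta .
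\end{equation}
For a smooth field of frames, the equation $\omega=0$ says that $A$ is gauge equivalent to $d\theta$. For two frames, we set
\begin{equation}
h(P,P')=g^{-1}U(x,x')g',\quad E=|h-e^{\theta'-\theta}|,\quad s=|x'-x|+|\theta'-\theta|,
\end{equation}
and $\dist(P,P')=\max(s,\sqrt E)$. When both frames vary, Eq.~(\ref{e.var}) gives
\begin{equation}
\sigma'=h^{-1}dh+h^{-1}\sigma h+O\big(|x'-x|(|dx|+|dx'|)\big).
\label{e.sig}
\end{equation}

\begin{lemma}
\label{l.met}
(a) The function $\dist$ is a complete metric on the space of frames.

(b) If a Lipschitz path $P_t$, $0\le t\le1$, satisfies $|\dot x|+|\dot\theta|\le b$ and $|\omega(\dot P)|\le b^2$ almost everywhere, then $\dist(P_0,P_1)\le2b$.

(c) Let $P(x)=(x,g(x),\theta(x))$. If $\dist(P(x),P(x+z))\le C|z|^\alpha$ for $|z|\le1$, with $\alpha>1/2$, then $\theta$ generates $A$.
\end{lemma}

\begin{proof}
(a) Symmetry follows from $h(P',P)=h(P,P')^{-1}$ and orthogonality. By Eqs.~(\ref{e.tri}) and (\ref{e.trot}),
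\begin{equation}
E(P,P'')\le E(P,P')+E(P',P'')+s(P,P')\,s(P',P'').
\label{e.E}
\end{equation}
The right-hand side is at most $[\dist(P,P')+\dist(P',P'')]^2$, which gives the triangle inequality. The function $\dist$ is continuous, and $|g'-g|\lesssim s+E$. Hence $\dist$ separates points, and every Cauchy sequence converges.

(b) Divide $[0,1]$ into $k$ equal parts. On each part, $h$ and $e^{\Delta\theta}$ equal $1+\int\sigma$ and $1+\Delta\theta$ up to terms of order $k^{-2}$. Thus $E\le b^2/k$ up to such terms. We iterate Eq.~(\ref{e.E}) and let $k\to\infty$, which gives $E(P_0,P_1)\le\frac32b^2$.

(c) The map $g$ is continuous, since $|g'-g|\lesssim s+E$. Replace each factor of Eq.~(\ref{e.T}) by $h(P(x_{j-1}),P(x_j))$. All factors are orthogonal, so the product changes by at most $C^2\sum_j|x_j-x_{j-1}|^{2\alpha}$, which tends to zero. The new product is the gauge transform of the phase factor of an inscribed polygon, and it converges to the right-hand side of Eq.~(\ref{e.gen}).
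\end{proof}

\subsection{Construction of the scale function}
\label{s.constr}

We construct frames on finer and finer lattices. In what follows, $L$ is a large integer, $\ell$ is the size of a cell, and $a$ is the local amplitude of the fluctuations. They always satisfy
\begin{equation}
L^2\ell\le a\le 1/L .
\label{e.small}
\end{equation}

\subsubsection{Interpolation between two frames}

Consider frames that depend on some parameters, and let $\partial$ be the derivative with respect to one of them. We call the dependence \emph{regular} if
\begin{equation}
|\partial x|\lesssim\ell,\qquad|\partial\theta|\lesssim a,\qquad|\omega(\partial)|\lesssim a^2 .
\label{e.reg}
\end{equation}
The next lemma joins two frames by a path along which $\omega$ is much smaller than this. It uses the classical fact that a small loop produces a commutator.

\begin{lemma}
\label{l.int}
Let $P_0$, $P_1$ and $a$ depend smoothly on some parameters. Suppose that $P_0$ and $P_1$ are regular, and that $|\partial a|\lesssim a$, $|x_1-x_0|\le\ell$ and $\dist(P_0,P_1)\lesssim a$. For large $L$, there is a path $P_t$ from $P_0$ to $P_1$, above the segment $x_t=x_0+t(x_1-x_0)$, which is a smooth function of $(t,P_0,P_1,a)$. It is regular in $t$ and in the parameters, and
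\begin{equation}
|\omega(\partial_t)|\lesssim a^2/L .
\label{e.hor}
\end{equation}
\end{lemma}

\begin{proof}
Since $\g=[\g,\g]$, we can fix a basis of $\g$ made of commutators $[X_k,Y_k]$. We also fix smooth real functions $u_k,v_k$, supported in an interval $I_k\subset(0,1)$, such that the $I_k$ are disjoint and
\[
\int u_k\,dt=\int v_k\,dt=0,\qquad\int u_k\dot v_k\,dt=1 .
\]
The matrix $h=h(P_0,P_1)$ is close to $1$. Put
\[
\xi=\log h\in\g,\qquad r=\xi-(\theta_1-\theta_0)=\sum_k r_k[X_k,Y_k].
\]
Then $|\xi|\lesssim a$ and $|r|\lesssim a^2$. We define
\begin{gather}
Z_t=t\xi+\sum_k\Big(a\,u_k(t)X_k+\frac{r_k}{a}\,v_k(t)Y_k\Big),\\
g_t=U(x_t,x_0)\,g_0\,e^{Z_t},\qquad
\theta_t=\theta_0+Z_t-\frac12\int_0^t[Z,\dot Z]\,dt' .
\end{gather}
In $\int_0^1[Z,\dot Z]\,dt$, the terms containing $\xi$ vanish because $u_k$ and $v_k$ have zero mean. The other terms add up to $2r$. The path therefore ends at $P_1$.

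We have $h(P_0,P_t)=e^{Z_t}$ and $|Z|+|\dot Z|\lesssim a$. Equation (\ref{e.sig}) gives
\[
\sigma(\partial_t)=\dot Z-\tfrac12[Z,\dot Z]+O(a^3+\ell^2)=\dot\theta_t+O(a^3+\ell^2).
\]
With Eq.~(\ref{e.small}), this proves Eq.~(\ref{e.hor}) and the regularity in $t$.

Now let $\partial$ be a derivative with respect to a parameter, and evaluate all one-forms on it. Regularity gives $\sigma_0,\sigma_1=O(a)$. Applying Eq.~(\ref{e.sig}) to $(P_0,P_1)$, we find
\[
\partial\xi=\sigma_1-\sigma_0+O(a^2),\qquad \partial r=\omega_1-\omega_0+O(a^2)=O(a^2).
\]
Hence $|\partial Z|+|\partial\dot Z|\lesssim a$. Applying Eq.~(\ref{e.sig}) to $(P_0,P_t)$, we find
\[
\sigma_t=\sigma_0+\partial Z+O(a^2),\qquad\partial\theta_t=\partial\theta_0+\partial Z+O(a^2).
\]
Thus $\partial\theta_t=O(a)$ and $\omega_t=\omega_0+O(a^2)=O(a^2)$.
\end{proof}

\subsubsection{Refinement of a lattice}

Consider a rectangular lattice with spacings $\ell_1,\dots,\ell_n$. Put $\ell=\sum_i\ell_i$, and use the reduced coordinates $y^i=x^i/\ell_i$, with $\partial_i=\partial/\partial y^i$. A \emph{configuration} assigns to each vertex $v$ a frame $P(v)$ above $v$. An \emph{envelope} of the configuration is a smooth function $a$ on $\R^n$ which satisfies Eq.~(\ref{e.small}) and
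\begin{equation}
|\nabla_ya|\le a,\qquad\dist(P(v),P(w))\le a(v)\quad\text{for neighbouring vertices }v,w .
\end{equation}
In particular, $a$ varies by a bounded factor over a cell. We write $\|a\|_\infty=\sup a$ and $\|a\|_1=\sup_Q\int_Qa\,dx$, where $Q$ runs over all translates of the unit cube.

\begin{proposition}
\label{p.ref}
There is a constant $C_0$, depending only on $n$ and $G$, with the following property. Let $L\ge C_0$ and $3\le M\le L$ be integers, and let $P$ be a configuration with envelope $a$. Then the lattice with spacings
\begin{equation}
\ell_1'=\frac{\ell_1}{LM},\qquad\ell_i'=\frac{\ell_i}{L^2}\quad(i\ge2)
\end{equation}
carries a configuration $P'$ with an envelope $a'$ such that
\begin{equation}
\|a'\|_\infty\le\frac{C_0}{L}\|a\|_\infty,\qquad\|a'\|_1\le\frac{C_0}{LM}\|a\|_1 .
\label{e.gain}
\end{equation}
Moreover, $\dist(P'(v'),P(v))\le C_0a(v)$ whenever $v'$ lies in an old cell that has $v$ as a vertex.
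\end{proposition}

\begin{proof}
\emph{(1) Filling the cells.} Let $\Sigma_j$ be the set on which $y^1,\dots,y^j$ are integers. Thus $\Sigma_n$ is the lattice and $\Sigma_0=\R^n$. We extend $P$ to a field of frames $f$, passing from $\Sigma_j$ to $\Sigma_{j-1}$ for $j=n,\dots,1$.

Suppose that $f$ is defined on $\Sigma_j$ and is regular in $y^{j+1},\dots,y^n$. A point of $\Sigma_{j-1}$ with $y^j=k+t$, $k\in\Z$, $0\le t\le1$, lies between the two points of $\Sigma_j$ with $y^j=k$ and $y^j=k+1$. By Lemma~\ref{l.met}(b), the frames at these points are within $O(a)$ of the frames at two neighbouring vertices, and hence within $O(a)$ of each other. We join them by Lemma~\ref{l.int}, with $y^{j+1},\dots,y^n$ as parameters and with $a$ evaluated at the first point.

After $n$ steps, $f$ is continuous, smooth on each closed cell and regular in all directions. In addition,
\begin{equation}
|\omega_f(\partial_j)|\lesssim a^2/L\quad\text{on }\Sigma_{j-1},\qquad j=1,\dots,n .
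\label{e.flag}
\end{equation}

\emph{(2) A map that concentrates the fluctuations.} Let $\rho(t)$ be the distance from $t$ to $\Z+\frac12$. Let $\varphi(t)$ be the continuous function that equals the nearest integer where $\rho(t)\ge1/M$, and is affine on the remaining intervals. Put $c_1=1$ and, for $j\ge2$,
\[
c_j(y)=\min\Big\{1,\ \max\big\{0,\ M\min_{i<j}\rho(y^i)-j+1\big\}\Big\}.
\]
We define
\begin{equation}
\Phi^j(y)=y^j+c_j(y)\,\big(\varphi(y^j)-y^j\big).
\end{equation}
The map $\Phi$ sends each closed cell into itself, and its Lipschitz constant is $O(M)$. It has three further properties.
\begin{itemize}
\item[(i)] If $c_j(y)>0$, then $\Phi(y)\in\Sigma_{j-1}$. Indeed, for every $i<j$ we then have $\rho(y^i)>(j-1)/M$. This implies $c_i=1$ and $\varphi(y^i)\in\Z$.
\item[(ii)] On any line in the direction $i$, we have $\partial_i\Phi^j=\delta_i^j$ at almost every point where $c_j=0$. Indeed, the Lipschitz function $\Phi^j-y^j$ vanishes there.
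\item[(iii)] The map $\Phi$ is locally constant outside the union of slabs $\Gamma=\{\min_i\rho(y^i)\le n/M\}$.
\end{itemize}

\emph{(3) The new frames.} Write $f(\Phi(y))=(\hat x,\hat g,\hat\theta)$. We move this frame back above $x$ by setting
\[
P'(y)=\big(x,\ U(x,\hat x)\hat g,\ \hat\theta\big).
\]
Since $h(f\circ\Phi,P')=1$, we have $\dist(f\circ\Phi,P')\le\ell$. Together with Lemma~\ref{l.met}(b), this proves the last assertion of the proposition. Equation (\ref{e.sig}) also gives
\[
\omega_{P'}(\partial_i)=\sum_j\omega_f(\partial_j)\big|_{\Phi(y)}\,\partial_i\Phi^j+O\big(\ell^2(1+|\partial_i\Phi|)\big).
\]
A term of the sum with $c_j>0$ is $O(Ma^2/L)$, by (i) and Eq.~(\ref{e.flag}). A term with $c_j=0$ vanishes unless $j=i$, by (ii), and it is then $O(a^2)$. This last case does not occur for $i=1$, since $c_1=1$. As $M\le L$, we obtain almost everywhere on each coordinate line
\begin{equation}
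|\partial_i\hat\theta|\lesssim Ma,\qquad|\omega_{P'}(\partial_1)|\lesssim\frac{M}{L}a^2,\qquad|\omega_{P'}(\partial_i)|\lesssim a^2 .
\end{equation}
Outside $\Gamma$, we have $\partial_i\hat\theta=0$ and $|\omega_{P'}(\partial_i)|\lesssim\ell^2$.

In the coordinates $y$, a new edge has length $1/(LM)$ in the direction $1$ and $1/L^2$ in the other directions. We apply Lemma~\ref{l.met}(b) along it. The distance between the frames at its ends is
\begin{equation}
\lesssim\frac aL\ \text{ for every edge},\qquad\lesssim\ell\le\frac{a}{LM}\ \text{ if the edge does not meet }\Gamma .
\label{e.edge}
\end{equation}

\emph{(4) The new envelope.} Let $\Gamma^+=\{\min_i\rho(y^i)\le(n+2)/M\}$. This set fills a fraction $O(1/M)$ of each old cell. We put
\[
a'=C_1\,\chi*\Big[a\Big(\frac{1_{\Gamma^+}}{L}+\frac1{LM}\Big)\Big].
\]
The convolution is taken in the new reduced coordinates $y'$, and the kernel $\chi$ has unit integral and is proportional to $\exp(-\sqrt{1+|y'|^2})$. Then $a'$ is smooth and $|\nabla_{y'}a'|\le a'$.

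If an edge issued from a new vertex meets $\Gamma$, the unit ball around this vertex in the coordinates $y'$ lies in $\Gamma^+$. By Eq.~(\ref{e.edge}), $a'$ therefore bounds the distances along all edges, once $C_1\ge1$ is large enough in terms of $n$ and $G$.

The convolution does not increase either norm. Moreover $\|a1_{\Gamma^+}\|_1\lesssim\|a\|_1/M$, since $a$ varies by a bounded factor on each cell. This proves Eq.~(\ref{e.gain}). Finally, $a'\le\|a\|_\infty\le1/L$ and $a'\ge\inf a/(LM)\ge L^2\ell'$, so that Eq.~(\ref{e.small}) is preserved.
\end{proof}

\subsubsection{The limit of infinite resolution}

We can now prove Theorem~\ref{t.ex}. When $m$ runs over $(0,1)$, the pair
\[
\alpha_m=\frac{n}{2n-1+m},\qquad\zeta_m=\frac{n(1+m)}{2n-1+m}
\]
runs over the segment $\zeta_m=n-(2n-2)\alpha_m$, $\frac12<\alpha_m<\frac n{2n-1}$. We may thus choose $m$ with $\alpha_m>\alpha$ and $\zeta_m>\zeta$. Put $M=\lceil L^m\rceil$ and $K=L^{2n-1}M$. We fix $L\ge2C_0$ so large that $M\ge3$ and
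\begin{equation}
\Big(\frac{C_0}{L}\Big)^n\le K^{-\alpha},\qquad\Big(\frac{C_0}{LM}\Big)^n\le K^{-\zeta}.
\label{e.K}
\end{equation}

We start from a cubic lattice of spacing $\ell_0$, with the frames $(v,1,\theta_{\rm cl}(v))$. For neighbouring vertices, both $s$ and $E$ are at most a constant times $\ell_0$. Hence a constant $a_0=C_2\sqrt{\ell_0}$ is an envelope when $\ell_0$ is small enough, with $C_2$ depending on the gradient of $\theta_{\rm cl}$.

We apply Proposition~\ref{p.ref} repeatedly, and give the role of the direction $1$ to each direction in turn. After $nk$ steps the lattice is again cubic, with spacing $\ell_0K^{-k}$. Let $a_q$ be the envelope after $q$ steps. Let $P_q(x)$ be the frame at the lowest vertex of the half-open cell that contains $x$. Then
\[
\dist(P_{q+1}(x),P_q(x))\lesssim a_q(x).
\]
By Eq.~(\ref{e.gain}) and completeness, $P_q(x)$ converges to a frame $P(x)=(x,g(x),\theta(x))$.

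Let $\ell_0K^{-k-1}<|z|\le\ell_0K^{-k}$. At step $nk$, the vertices attached to $x$ and $x+z$ are joined by at most $n$ edges. Therefore
\[
\dist(P(x),P(x+z))\lesssim\sum_{q\ge nk}\big(a_q(x)+a_q(x+z)\big).
\]
We take both norms of this inequality and use Eqs.~(\ref{e.gain}) and (\ref{e.K}). This gives
\begin{equation}
\|\dist(P(\cdot),P(\cdot+z))\|_\infty\le C|z|^\alpha,\qquad\|\dist(P(\cdot),P(\cdot+z))\|_1\le C|z|^\zeta .
\label{e.final}
\end{equation}
The triangle inequality extends these bounds to all $|z|\le1$. They contain Eq.~(\ref{e.bounds}), and Lemma~\ref{l.met}(c) shows that $\theta$ generates $A$. Lastly, $\dist(P(x),P_0(x))\lesssim a_0$, so $|\theta-\theta_{\rm cl}|\le C\sqrt{\ell_0}$ with $C$ independent of $\ell_0$. Theorem~\ref{t.ex} is proved. \qed

\subsection{Necessity of nondifferentiability}

\subsubsection{Description at finite resolution}

Let $\theta$ generate $A$, with the gauge transformation $g$, and let $P(x)=(x,g(x),\theta(x))$. In this subsection we work on compact subsets of $\Omega$, on which the constants may depend.

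For any function $f$, let $f_\eps(x)=\int f(x+\eps z)\kappa(z)\,dz$ be its value at resolution $\eps$. Here $\kappa\ge0$ is smooth, has unit integral and is supported in the unit ball. We measure the local fluctuation by
\[
H(x,z)=\dist(P(x),P(x+z)),\qquad H_\eps(x)=\Big(\eps^{-n}\int_{|z|\le\eps}H(x,z)^3\,dz\Big)^{1/3}.
\]
The function $H_\eps$ is bounded, and $H_\eps\gtrsim\eps$.

For small $\eps$, let $\tilde g_\eps$ be the point of $G$ nearest to the matrix $g_\eps$ in the Hilbert-Schmidt norm. It is a smooth function of $x$. We set
\[
B_\eps=\tilde g_\eps^{-1}A\tilde g_\eps+\tilde g_\eps^{-1}d\tilde g_\eps,\qquad\omega_\eps=B_\eps-d\theta_\eps,\qquad\cF=g^{-1}Fg,
\]
and we write $\nabla_\lambda F=\partial_\lambda F+[A_\lambda,F]$.

\begin{lemma}
\label{l.mol}
For small $\eps$,
\begin{gather}
|\tilde g_\eps-g|\lesssim H_\eps,\qquad|d\theta_\eps|\lesssim H_\eps/\eps,\qquad|\omega_\eps|\lesssim H_\eps^2/\eps,
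\label{e.m1}\\
\big|\partial_\lambda\cF_\eps+[\partial_\lambda\theta_\eps,\cF]-g^{-1}(\nabla_\lambda F)g\big|\lesssim H_\eps^2/\eps .
\label{e.m2}
\end{gather}
\end{lemma}

\begin{proof}
Put $\Delta\theta=\theta(x+z)-\theta(x)$. We have $g(x+z)=U(x+z,x)\,g(x)\,h$, where $h=1+\Delta\theta+O(H^2)$. Since $|z|\le H$, it follows that
\begin{align*}
g(x+z)&=g+g\,\Delta\theta-z^\lambda A_\lambda g+O(H^2),\\
\cF(x+z)&=\cF-[\Delta\theta,\cF]+z^\lambda g^{-1}(\nabla_\lambda F)g+O(H^2),
\end{align*}
where the coefficients are evaluated at $x$. We integrate these expansions against the smoothing kernel and its derivatives, and use H\"older's inequality. This gives Eq.~(\ref{e.m2}), the bound on $d\theta_\eps$, and
\[
|g_\eps-g|\lesssim H_\eps,\qquad dg_\eps=g\,d\theta_\eps-Ag+O(H_\eps^2/\eps).
\]
The matrix $g\,d\theta_\eps-Ag$ is tangent to $G$ at $g$, and its size is $O(H_\eps/\eps)$. The differential at $g$ of the projection on $G$ leaves it fixed, and the differential at $g_\eps$ differs from that at $g$ by $O(H_\eps)$. The same two estimates therefore hold for $\tilde g_\eps$. We substitute them in $B_\eps$ and use $H_\eps\lesssim H_\eps^2/\eps$, which gives the bound on $\omega_\eps$.
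\end{proof}

\subsubsection{The obstruction from the Bianchi identity}

We now prove Theorem~\ref{t.rig}, in three steps.

(1) We first show that $\int_VH_\eps^3\,dx=o(\eps^2)$. Let $T_k$ be the product (\ref{e.T}) along the segment from $x$ to $x+z$, with $2^k$ equal steps. Then $T_0=e^{\Delta\theta}$, and $T_k$ tends to $h(P(x),P(x+z))$. By Eq.~(\ref{e.trot}), $|T_{k+1}-T_k|$ is bounded by a sum of $2^k$ products of two increments of $\theta$ over the vector $2^{-k-1}z$. If $V'$ is a compact neighbourhood of $V$, H\"older's inequality gives
\[
\|E(P(\cdot),P(\cdot+z))\|_{L^{3/2}(V)}\le\sum_{k\ge0}2^k\,S_3(2^{-k-1}z;V')^{2/3}=o(|z|^{4/3}),
\]
because $\sum_k2^{-k/3}$ converges. Since $H^3\le s^3+E^{3/2}$, we obtain $\int_VH(x,z)^3dx=o(|z|^2)$, and the claim follows.

(2) The field strength of $B_\eps=d\theta_\eps+\omega_\eps$ is
\begin{equation}
\tilde g_\eps^{-1}F\tilde g_\eps=d\big(\omega_\eps+\theta_\eps\,d\theta_\eps\big)+\beta_\eps,\qquad
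\beta_\eps=d\theta_\eps\wedge\omega_\eps+\omega_\eps\wedge d\theta_\eps+\omega_\eps\wedge\omega_\eps .
\label{e.beta}
\end{equation}
By Eq.~(\ref{e.m1}), $|\beta_\eps|\lesssim H_\eps^3/\eps^2$, which tends to zero in $L^1(V)$. The left-hand side tends uniformly to $\cF$. Thus $\cF$ is a limit of exact forms, and $d\cF=0$ in the sense of distributions. In particular $d\cF_\eps=0$.

(3) We antisymmetrize Eq.~(\ref{e.m2}) over its three indices. The first term vanishes by step (2), and the last one by the Bianchi identity. There remains
\[
\big\|[d\theta_\eps\wedge\cF]\big\|_{L^{3/2}(V)}\lesssim\eps^{-1}\|H_\eps\|_{L^3(V)}^2\longrightarrow0 .
\]
Suppose that $F$ is nondegenerate at some point. On a small ball around this point, the map (\ref{e.L}) has a bounded inverse. The same holds with $\cF$ in place of $F$, since conjugation by $g$ is an isometry. Hence $d\theta_\eps\to0$ in $L^{3/2}$, and $\theta$ is constant on the ball. By Eq.~(\ref{e.gen}), every loop in the ball has a trivial phase factor, so $F$ vanishes there. This contradicts nondegeneracy. \qed

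\medskip

The term $\beta_\eps$ in Eq.~(\ref{e.beta}) is cubic in the fluctuations, which explains the role of $S_3$. It is the analogue of the energy flux in Onsager's problem \cite{CET}.

\subsubsection{Nondegenerate fields are generic}
\label{s.generic}

For completeness we verify this known fact \cite{MS}. The determinant of the map (\ref{e.L}) is a polynomial in $F(x)$, so it is enough to find one value at which it does not vanish.

Let $t_1,t_2,t_3$ be the standard generators of a principal su(2) subalgebra of $\g$. Under this subalgebra, $\g$ decomposes into multiplets of spins $j\ge1$, with no singlet \cite{Kos}. Take $F=\sum_a t_a\tau^a$, where the $\tau^a$ are the standard self-dual two-forms. After Hodge duality, exterior multiplication by the $\tau^a$ acts on one-forms as the three quaternion units. The map (\ref{e.L}) is therefore proportional to the coupling ${\bf J}\cdot{\bf S}$ of a spin $j$ with a spin $1/2$. Its eigenvalues are $j/2$ and $-(j+1)/2$, and none is zero.

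For $G={\rm SU}(2)$, the field strength of the instanton \cite{BPST} is a nonzero multiple of this value at every point. Corollary~\ref{c.sharp} therefore applies to it, in the regular gauge.

\section{Yang-Mills theory with a scale function}
\label{s.ym}

In this section $n=4$, space-time is Minkowskian, and $\theta$ is given by Theorem~\ref{t.ex}. We assume that the first derivatives of $A$ are also bounded. By Eq.~(\ref{e.final}), $H_\eps\le C\eps^\alpha$, and Eq.~(\ref{e.m1}) holds uniformly on $\R^4$.

\subsection{Covariant derivative and Dirac equation}

At resolution $\eps$, the covariant derivative of Ref.~\cite{NCL} becomes
\begin{equation}
D_\mu=\partial_\mu+R(\partial_\mu\theta_\eps).
\end{equation}
Although $\partial_\mu\theta_\eps$ need not stay bounded as $\eps\to0$, the motion of the fermions has a limit.

\begin{proposition}
Let $\psi$ be a square-integrable solution of the Dirac equation in the potential $A$. Let $\psi^\eps$ solve $(i\gamma^\mu D_\mu-m_0)\psi^\eps=0$, with $\psi^\eps=R(g)^{-1}\psi$ at time $0$. Then, for small $\eps$,
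\begin{equation}
\|R(g)\psi^\eps(t)-\psi(t)\|_{L^2}\le C\big(\eps^\alpha+|t|\,\eps^{2\alpha-1}\big)\|\psi(0)\|_{L^2}.
\end{equation}
\end{proposition}

\begin{proof}
The spinor $R(\tilde g_\eps)\psi^\eps$ solves the Dirac equation in the potential $A-\tilde g_\eps\omega_\eps\tilde g_\eps^{-1}$. By Eq.~(\ref{e.m1}), its Hamiltonian differs from that of $\psi$ by an operator of norm at most $C\eps^{2\alpha-1}$. Both evolutions are unitary, so Duhamel's formula gives the second term. The first term comes from $|\tilde g_\eps-g|\le C\eps^\alpha$, used at the times $0$ and $t$.
\end{proof}

\subsection{Field strength and field equations}

Let $\Box_{\mu\nu}(x,r)$ be the square loop of side $r$, based at $x$, in the $(\mu,\nu)$ plane. Equation (\ref{e.gen}) gives
\begin{equation}
\cF_{\mu\nu}(x)=\lim_{r\to0}\frac{T_\theta(\Box_{\mu\nu}(x,r))-1}{r^2}.
\end{equation}
The field $\cF$ is thus determined by $\theta$ alone. So is the Yang-Mills Lagrangian, since ${\rm tr}\,\cF_{\mu\nu}\cF^{\mu\nu}={\rm tr}\,F_{\mu\nu}F^{\mu\nu}$. By Eq.~(\ref{e.m2}),
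\begin{equation}
\lim_{\eps\to0}\Big(\partial_\mu\cF^{\mu\nu}_\eps+[\partial_\mu\theta_\eps,\cF^{\mu\nu}]\Big)=g^{-1}\big(\nabla_\mu F^{\mu\nu}\big)g
\end{equation}
uniformly on compact sets. Hence $A$ satisfies the source-free Yang-Mills equations if and only if the left-hand side vanishes. This is an equation for the scale function only.

\subsection{The gauge group}

The hypothesis that $\g$ is semisimple cannot be removed from Theorem~\ref{t.ex}. Write $\g=\mathfrak z\oplus[\g,\g]$, where $\mathfrak z$ is the center. Along a closed loop, the central increments of $\theta$ commute with all factors of Eq.~(\ref{e.T}) and add up to zero. Therefore $T_\theta$ lies in the closed normal subgroup with Lie algebra $[\g,\g]$, and the central component of $F$ vanishes. Together with Theorem~\ref{t.ex}, this proves the following criterion.

\begin{corollary}
All smooth $\g$-valued potentials with $A$ and $F$ bounded are generated by $\g$-valued scale functions if and only if $\g$ is semisimple.
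\end{corollary}

In particular, a single-valued global dilation produces no electromagnetic field. An Abelian field is nevertheless generated as soon as its group is placed inside a semisimple one. The scale function then fluctuates in the larger algebra, while its phase factors remain exactly those of the given field, up to a gauge transformation.

Since ${\rm u}(1)\oplus{\rm su}(2)\subset{\rm so}(4)$, the rotations of four scale variables, already considered in \cite{NCL}, generate every electroweak field. The embedding of the Standard Model algebra in ${\rm su}(5)\subset{\rm so}(10)$ \cite{GG} shows likewise that the rotations of ten scale variables generate every configuration of color, isospin and hypercharge fields. Ten is the number of components of the symmetric resolution tensor of Ref.~\cite{N08}. These statements show that the groups are sufficient; they do not select them.

\section{Conclusion}
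\label{s.c}

Our aim has been to obtain the non-Abelian potentials of scale relativity from nondifferentiability, without postulating a nonintegrable law for the scale transformations. We have proved that this is possible for every compact semisimple group, and that nondifferentiability is unavoidable for generic fields in four dimensions. The resulting description can be summarized as follows:
\begin{itemize}
\item the potential is the gradient of one continuous function $\theta$, whose classical part is arbitrary;
\item the phase factors are the ordered products of the finite scale transformations $e^{\Delta\theta}$;
\item a generic field requires a third-order structure function that is not $o(|z|^2)$, and every exponent below $2$ is achieved;
\item Abelian fields arise only from noncommuting scale transformations.
\end{itemize}

The exponent $1/2$ has a distinguished place in these results. By Corollary~\ref{c.sharp}(c), if the mean increment of $\theta$ is to scale almost like that of a smooth function ($\zeta\to1$), its H\"older exponent cannot stay above $1/2$. Theorem~\ref{t.ex} shows that this limit is approached. If one reads the H\"older exponent as $1/D_F$, as is done for paths in \cite{NCL}, it corresponds to the fractal dimension $D_F=2$ of quantum paths \cite{FH}. This reading is an interpretation, and the proofs do not depend on it.

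Several questions remain open. We have not decided the borderline case $S_3=O(|z|^2)$. The best uniform H\"older exponent for a generic four-dimensional field is only known to lie between $4/7$ and $2/3$. Finally, the gauge field has been treated classically, and the Yang-Mills action is chosen as in the standard theory. Since many scale functions generate the same field, a quantum theory formulated in terms of $\theta$ would need a measure on these functions, which we have not constructed.

\end{document}
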